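\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defini}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\bar{\mathbb{D}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
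\newcommand{\s}{\mathfrak{s}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\begin{document}

\title{A sharp non-Archimedean Montel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Berkovich space with countably many irreducible components and $\sigma$-compact boundary, over an arbitrary complete field. We prove that every sequence of morphisms from $X$ to an affinoid space has a subsequence converging at every point, with a limit that is continuous on the interior of $X$. We determine the exact cardinal at which each of the two hypotheses fails to suffice. This extends a theorem of Rodr\'iguez V\'azquez, where $X$ is both $\sigma$-compact and boundaryless. We also prove Montel's theorem for weakly analytic maps, and disprove the conjecture from which it had been deduced. As an application, maps from a basic tube of any dimension to the harmonic Fatou set of an endomorphism of projective space form a normal family.
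\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A bounded sequence of holomorphic functions on a connected complex manifold has a convergent subsequence, by Montel's theorem. By Vitali's theorem, it converges everywhere once it does so on a small open set. This paper is about the form that these statements take for analytic spaces in the sense of Berkovich \cite{Ber90,Ber93} over a complete non-Archimedean field $k$.

Favre, Kiwi and Trucco \cite{FKT} proposed to work with pointwise convergence on the Berkovich space, and proved a Montel theorem on open subsets of the projective line. Rodr\'iguez V\'azquez \cite[Theorem A]{RV} then treated all dimensions. She assumes that $k$ is nontrivially valued, that $X$ is good, reduced, $\sigma$-compact and boundaryless, and that $Y$ is strictly affinoid. Her conclusion is that any sequence of morphisms $X\to Y$ has a subsequence converging pointwise to a continuous map. See \cite{RV2,Mor} for uses of her work in the study of hyperbolicity.

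When the source has a boundary, convergent subsequences were known to exist on affinoid domains of the line \cite{FKT}, and on distinguished affinoid spaces over an algebraically closed field with \emph{countable} residue field \cite[\S 5.3]{RV}. We know of no earlier result for sources that are not $\sigma$-compact. Such spaces are common in dimension at least two: if the residue field is uncountable, they already occur among the connected open subsets of the plane.

Our main result is the following. We write $\s$ for the splitting number, a cardinal satisfying $\aleph_1\le \s\le 2^{\aleph_0}$, see \S\ref{sec:split}.

\begin{thmx}\label{thmA}
Let $k$ be any complete non-Archimedean field, $X$ a $k$-analytic space and $Y$ a $k$-affinoid space. Suppose that $X$ has countably many irreducible components, and that $\partial X$ is covered by countably many compact sets.

Then every sequence of analytic maps $f_n:X\to Y$ has a subsequence that converges at every point of $X$. The limit is continuous on $\Int(X)$. The same subsequence has these properties after every extension of the base field.

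In both hypotheses, ``countably many'' may be replaced by ``fewer than $\s$''. In neither may it be replaced by ``at most $\s$''.
\end{thmx}

The theorem applies to all $\sigma$-compact spaces, with or without boundary, and to all connected normal boundaryless spaces, $\sigma$-compact or not. So each of the two main hypotheses of \cite{RV} can be dropped for an irreducible space. They cannot be dropped together: in \S\ref{sec:sharp} we build an irreducible threefold carrying a bounded sequence of functions with no pointwise convergent subsequence. The continuity statement is optimal as well, since on a strictly affinoid space continuity can fail at any prescribed boundary point.

\medskip

Limits of analytic maps need not be analytic. When $k$ is algebraically closed, the base change map $\pi_{K/k}:X_K\to X$ has a canonical continuous section $\sigma_{K/k}$, due to Poineau \cite{Poi}. A map is called \emph{weakly analytic} in \cite{RV} if it is \emph{locally} of the form $\pi_{K/k}\circ F\circ\sigma_{K/k}$, with $F$ analytic over some extension $K$. By \cite[Theorem B]{RV}, limits of analytic maps are weakly analytic. We show that a single lift works on the whole space.

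\begin{thmx}\label{thmB}
Let $k$ be algebraically closed, $X$ a reduced boundaryless $k$-analytic space and $Y$ a $k$-affinoid space. If $f:X\to Y$ is the pointwise limit of a sequence of analytic maps, then there are an extension $K/k$ and an analytic map $F:X_K\to Y_K$ such that $f=\pi_{K/k}\circ F\circ\sigma_{K/k}$ on all of $X$.
\end{thmx}

It is conjectured in \cite[Conjecture 1]{RV} that every weakly analytic map from a basic tube, for instance an open polydisk, to an affinoid space has such a global lift. Assuming this, it is deduced in \cite[\S 6.4]{RV} that Montel's theorem extends to sequences of weakly analytic maps, and that their limits are again weakly analytic. We settle these three statements. The extension of Montel's theorem is true, even in the presence of a boundary, while the other two are false. In the next three theorems, $k$ is algebraically closed and nontrivially valued.

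\begin{thmx}\label{thmC}
Let $X$ be a good, $\sigma$-compact, strictly $k$-analytic space and $Y$ a $k$-affinoid space. Every sequence of weakly analytic maps $f_n:X\to Y$ has a subsequence that converges at every point of $X$. The limit is continuous on $\Int(X)$.
\end{thmx}

\begin{thmx}\label{thmD}
There is a sequence of weakly analytic maps from the open bidisk $\D^2$ to the closed disk $\Db$, none of which is globally of the form $\pi_{K/k}\circ F\circ\sigma_{K/k}$, and which converges pointwise to a map that is not weakly analytic.
\end{thmx}

Finally, the target need not be affinoid. Let $f$ be an endomorphism of $\PP^{N,\an}$ of degree at least $2$, and let $F_{\mathrm{harm}}(f)$ be the open set over which its Green function is strongly pluriharmonic. By \cite[Theorem C]{RV}, the maps from a connected open subset of $\PP^{1,\an}$ to a component of $F_{\mathrm{harm}}(f)$ form a normal family. The case of an arbitrary basic tube is left open there. Basic tubes are $\sigma$-compact and boundaryless, so the following result answers that question.

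\begin{thmx}\label{thmE}
Let $X$ be a $\sigma$-compact $k$-analytic space. Every sequence of analytic maps $g_n:X\to F_{\mathrm{harm}}(f)$ has a subsequence converging pointwise to a map $X\to\PP^{N,\an}$ that is continuous on $\Int(X)$.
\end{thmx}

Let us describe the proof of Theorem \ref{thmA}. In \cite{RV}, limits are encoded by points of an infinite dimensional polydisk of Taylor coefficients. We use instead an ultrapower $K$ of $k$, a device familiar from degenerations of rational maps \cite{Luo,FG}. A bounded sequence of functions defines an analytic function on $\Int(X)_K$, and no coordinates have to be chosen. This gives Theorem \ref{thmB}. Together with the identity principle it also gives a theorem of Vitali type, which takes the place of $\sigma$-compactness. To reach the boundary of an affinoid space, we descend to a field with a countable dense subset, and then enlarge that field so that every point lifts to an interior point.

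Theorem \ref{thmC} requires another idea, since the neighbourhoods on which the maps $f_n$ lift may shrink with $n$. As in Grothendieck's double limit criterion \cite{Gro}, a discontinuous limit produces long increasing chains of plurisubharmonic functions. These functions have integer slopes, and we deduce that each step of a chain costs a definite amount of Monge--Amp\`ere energy.

\medskip

Section \ref{sec:general} gathers preliminary material. Ultrapowers are discussed in Section \ref{sec:ultra}, which contains the proof of Theorem \ref{thmB}. Section \ref{sec:max} contains the energy estimate. Theorem \ref{thmA} is proved in Section \ref{sec:montel}, Theorems \ref{thmC} and \ref{thmD} in Section \ref{sec:weak}, and Theorem \ref{thmE} in Section \ref{sec:dyn}.

\section{Preliminaries on analytic spaces}\label{sec:general}

\subsection{Conventions}\label{sec:conv}

Unless otherwise stated, the absolute value of $k$ may be trivial. An \emph{extension} of $k$ is a complete valued extension. Any two extensions of $k$ embed over $k$ into a third one. We call a field \emph{large} if it is algebraically closed, spherically complete and has value group $\R_{>0}$. Every field has a large extension. Over a large field, all affinoid spaces are strictly affinoid and the $k$-points are dense.

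Analytic spaces are those of \cite{Ber93}, and are assumed to be Hausdorff. The map $\pi_{L/k}:X_L\to X$ is surjective and topologically proper. Hence continuity and pointwise convergence of maps defined on $X$ can be checked after pulling back to $X_L$.

We write $\Db^N(r)$ and $\D^N(r)$ for the closed and open polydisks of radius or polyradius $r$, and omit $r$ when it is $1$. A point $x$ belongs to the open set $\Int(X)=X\setminus\partial X$ if it has an affinoid neighbourhood with a closed immersion into some $\Db^N(r)$ that sends $x$ into $\D^N(r)$. We have $X(k)\subset\Int(X)$ and $\pi_{L/k}^{-1}(\Int(X))\subset\Int(X_L)$. A point of $\Int(X)$ is interior to each of its affinoid neighbourhoods. If $p:V\to V'$ is a finite morphism of affinoid spaces, then $\Int(V)=p^{-1}(\Int(V'))$. See \cite[\S 2.5]{Ber90} and \cite[\S 1.5]{Ber93}.

For irreducible components we refer to \cite[\S\S 4, 5 and 7]{Duc09} and \cite[\S 2.7]{Duc18}. They form a locally finite family, and a connected normal space is irreducible. Each irreducible component of $X_L$ maps onto an irreducible component of $X$. A Zariski closed subset of an irreducible space that contains a nonempty open set is the whole space.

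For a $k$-point $y$ of $\Db^d$ and $\rho\ge0$, let $\eta_{y,\rho}$ be the point given by
$$\Big|\sum_I a_I(z-y)^I\Big|=\max_I|a_I|\rho^{|I|}.$$
The Gauss point is $x_g=\eta_{y,1}$. Let $L$ be a large extension containing elements $\tau_1,\dots,\tau_d$ of absolute value $1$ whose residues are algebraically independent over the residue field $\tilde k$. We let
\begin{equation}\label{eq:iota}
\iota_y:\Db_L\longrightarrow\Db^d
\end{equation}
be the map $z\mapsto y+z\tau$ followed by $\pi_{L/k}$. It sends $\eta_{0,\rho}$ to $\eta_{y,\rho}$ for $0\le\rho\le1$.

\subsection{Tensor products}\label{sec:tensor}

Let $E$ be a Banach $k$-space and $0<\alpha<1$. Each finite dimensional subspace of $E$ has a basis $(e_j)$ that is $\alpha$-orthogonal, meaning that $\|\sum a_je_j\|\ge\alpha\max|a_j|\,\|e_j\|$. For any Banach space $E'$ and any $v_j\in E'$, the norm of $E\hot_kE'$ then satisfies
\begin{equation}\label{eq:tensor}
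\alpha\max_j\|e_j\|\,\|v_j\|\le\Big\|\sum_j e_j\otimes v_j\Big\|\le\max_j\|e_j\|\,\|v_j\|.
\end{equation}
In particular, completed tensor products preserve isometric embeddings. Over a large field, the closed span of a countable set has an orthonormal basis. See \cite[Chapters 3--5]{vR} and \cite[\S 3]{Poi}.

Suppose that $k$ is algebraically closed. By \cite{Poi}, the norm of $\cH(x)\hot_kK$ is multiplicative for every $x\in X$, and defines a point $\sigma_{K/k}(x)\in X_K$ that depends continuously on $x$. Thus for $G\in\cO(X_K)$,
\begin{equation}\label{eq:sigma}
|G(\sigma_{K/k}(x))|\ \text{ is the norm of the image of $G$ in }\cH(x)\hot_kK.
\end{equation}

\subsection{Norms along a finite morphism}\label{sec:norm}

Let $k$ be large and let $V=\mathcal M(\cA)$ be an \emph{integral} affinoid space, that is, $\cA$ is a domain. By Noether normalization \cite[\S 6.1.2]{BGR}, $\cA$ is a finite extension of a Tate algebra $\T_d$. Let $p:V\to\Db^d$ be the corresponding morphism and $\mu$ the degree of the extension of fraction fields.

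Let $U\subset\Db^d$ be a connected affinoid domain, or the set defined by a nonempty affine open subset of $\mathrm{Spec}\,\T_d$. Its ring $\cB$ is a domain containing $\T_d$. For a polynomial $\ell$ in variables $t$ with coefficients in $\cA\otimes_{\T_d}\cB$, let $\Nm(\ell)$ be the determinant of multiplication by $\ell$, computed over the fraction field of $\cB[t]$. We write $|\ell(x)|$ for the largest absolute value at $x$ of a coefficient of $\ell$. This is multiplicative in $\ell$ by Gauss's lemma. The following fact is classical. We include a proof because $p$ need not be flat.

\begin{lemma}\label{lem:norm}
The norm $\Nm(\ell)$ lies in $\cB[t]$ and is divisible by $\ell$. There are integers $m_x\ge1$ for $x\in V$, independent of $U$ and $\ell$, whose sum over each fibre of $p$ is $\mu$, and such that
$$|\Nm(\ell)(y)|=\prod_{p(x)=y}|\ell(x)|^{m_x}\qquad\text{for all }y\in U.$$
\end{lemma}

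\begin{proof}
Let $a_1=1,a_2,\dots,a_q$ generate the $\T_d$-module $\cA$, and put $\Lambda=\sum z_ja_j$ with new variables $z_j$. Since $\T_d[z]$ is normal, it contains the coefficients of the characteristic polynomial of $\Lambda$. So $\Phi=\Nm(\Lambda)$ lies in $\T_d[z]$, and $\Lambda$ divides $\Phi$ in $\cA[z]$ by the Cayley--Hamilton theorem. Any $\ell$ can be written $\sum b_ja_j$ with $b_j\in\cB[t]$, and then $\Nm(\ell)=\Phi(b_1,\dots,b_q)$. This gives the first assertion.

Let $\T'$ be the integral closure of $\T_d$ in an algebraic closure of its fraction field. Then $\Phi$ is the product of the images of $\Lambda$ under $\mu$ embeddings $\cA\to\T'$, counted with multiplicity. Extend the character $\T_d\to\cH(y)$ to a homomorphism from $\T'$ to an algebraic closure $\cH^a$ of $\cH(y)$. We obtain $\T_d$-homomorphisms $\xi_1,\dots,\xi_\mu:\cA\to\cH^a$ with $\Phi(y)=\prod_i\xi_i(\Lambda)$. Each of them defines a point of $p^{-1}(y)$. Substituting $z_j=b_j(y)$ gives the formula, with $m_x$ the number of $\xi_i$ that define $x$.

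Any $x\in p^{-1}(y)$ is defined by some $\T_d$-homomorphism $\xi:\cA\to\cH^a$. The linear form $\xi(\Lambda)$ divides $\Phi(y)$, so it is proportional to some $\xi_i(\Lambda)$. As $a_1=1$, we get $\xi=\xi_i$. Hence $m_x\ge1$.
\end{proof}

\subsection{The splitting number}\label{sec:split}

A set $\cS\subset\{0,1\}^\N$ is \emph{splitting} if there is no infinite subset of $\N$ along which all of its members converge. The least cardinality of such a set is denoted by $\s$, see \cite{vD}. It is uncountable by the diagonal argument.

Given fewer than $\s$ bounded real sequences, there is an infinite subset of $\N$ along which they all converge. Indeed, it suffices to apply the definition to the indicator functions of the sets $\{n:t_n>q\}$, where $(t_n)$ is one of the sequences and $q\in\Q$.

\section{Limits along an ultrafilter}\label{sec:ultra}

All ultrafilters are nonprincipal ultrafilters on $\N$. A bounded real sequence converges if and only if its limit along $\omega$ does not depend on the ultrafilter $\omega$.

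\subsection{The ultrapower of the base field}

Fix $\omega$. For a Banach $k$-space $E$, let $E_\omega$ be the space of bounded sequences in $E$ modulo those with $\lim_\omega\|v_n\|=0$. It is a Banach space for the norm $\|[v_n]\|=\lim_\omega\|v_n\|$. In particular $K=k_\omega$ is an extension of $k$.

\begin{lemma}\label{lem:ultra}
The map $E\hot_kK\to E_\omega$ given by $v\otimes[a_n]\mapsto[a_nv]$ is isometric. Its image contains the class of every bounded sequence $(v_n)$ with the following property: for each $\epsilon>0$, all the $v_n$ lie within $\epsilon$ of a single finite dimensional subspace.
\end{lemma}

\begin{proof}
Write a finite tensor as $\sum_j e_j\otimes[a_{j,n}]$ with $(e_j)$ $\alpha$-orthogonal. Both its norm and the norm of its image lie between $\alpha M$ and $M$, where $M=\max_j\|e_j\|\lim_\omega|a_{j,n}|$. Letting $\alpha\to1$ proves the first assertion. The image is therefore closed. It contains the class of each bounded sequence in a finite dimensional subspace, because such a sequence has bounded coordinates.
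\end{proof}

\begin{prop}\label{prop:ultra}
Let $X$ be a reduced boundaryless $k$-analytic space and $(g_n)$ a uniformly bounded sequence in $\cO(X)$. There exists $G\in\cO(X_K)$ whose image in $\cH(x)\hot_kK\subset\cH(x)_\omega$ is $[g_n(x)]$ for every $x\in X$. Moreover, the function $x\mapsto\lim_\omega|g_n(x)|$ is continuous.
\end{prop}

\begin{proof}
On a reduced affinoid algebra, the supremum norm is equivalent to the Banach norm \cite[Proposition 2.1.4]{Ber90}. So $(g_n)$ defines a class $G_V\in\cO(V)_\omega$ for every affinoid domain $V\subset X$.

Given $x\in X$, choose an affinoid neighbourhood $V'$ of $x$ and a closed immersion $V'\to\Db^N(r)$ with $|T_i(x)|<r_i$ for all $i$. Pick $\rho_i$ with $|T_i(x)|<\rho_i<r_i$, and set $V=V'\cap\Db^N(\rho)$. The functions $g_n|_{V'}$ lift to a bounded sequence in $k\{r^{-1}T\}$. On $\Db^N(\rho)$, the tails of these series tend to $0$ uniformly in $n$. By Lemma \ref{lem:ultra}, $G_V$ lies in $\cO(V)\hot_kK=\cO(V_K)$.

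The embedding of Lemma \ref{lem:ultra} is functorial in $E$. Hence, for each affinoid domain $V''\subset V$, the function $G_V$ restricts to $G_{V''}$. The functions $G_V$ therefore glue to the required $G\in\cO(X_K)$.

The number $\lim_\omega|g_n(x)|$ is the norm of the image of $G$ in $\cH(x)\hot_kK$. Approximate $G_V$ by a finite sum $\sum h_j\otimes e_j$, where $(e_j)$ is $\alpha$-orthogonal in $K$ and $\alpha$ is close to $1$. By \eqref{eq:tensor}, this norm is a uniform limit on $V$ of continuous functions of the form $\max_j|e_j|\,|h_j(x)|$.
\end{proof}

The continuity assertion also holds for nonreduced $X$, since passing to the reduced space does not change the topology.

\subsection{Proof of Theorem \ref{thmB}}

Let $f=\lim f_n$. The neighbourhoods $V$ constructed above do not depend on the sequence $(g_n)$. For each of them, $b\mapsto[b\circ f_n]$ is a bounded homomorphism of $k$-algebras $\cO(Y)\to\cO(V)\hot_kK$. These homomorphisms are compatible with restriction, so they define an analytic map $F:X_K\to Y_K$. By \eqref{eq:sigma}, for all $b\in\cO(Y)$ and $x\in X$ we have
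$$|b(\pi_{K/k}\circ F\circ\sigma_{K/k}(x))|=\lim_\omega|b(f_n(x))|=|b(f(x))|.$$
Hence $f=\pi_{K/k}\circ F\circ\sigma_{K/k}$.\qed

\section{Maxima of analytic functions}\label{sec:max}

For a good $k$-analytic space $X$, let $\cN(X)$ be the set of functions $X\to\R_{\ge0}$ that are locally of the form
$$\max(c_1|g_1|,\dots,c_m|g_m|),\qquad c_j>0,\quad g_j\text{ analytic}.$$
This class is stable under finite maxima, pull-backs and base change. Over a large field one may take $c_j=1$. The aim of this section is the following extension of the last part of Proposition \ref{prop:ultra}. It is needed only for Theorem \ref{thmC}.

\begin{theorem}\label{thm:cont}
Let $X$ be boundaryless and $(\varphi_n)$ a uniformly bounded sequence in $\cN(X)$. For every ultrafilter $\omega$, the function $\lim_\omega\varphi_n$ is continuous.
\end{theorem}

\subsection{Semipositive metrics}\label{sec:metrics}

Let $k$ be large and $D\ge1$. We identify a continuous metric on the line bundle $\cO(D)$ over $\PP^{d,\an}$ with the function $\phi=-\log\|Z_0^D\|$ on $\A^{d,\an}=\{Z_0\ne0\}$. We write $|z|=\max_i|z_i|$. The following facts will be used.

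\begin{enumerate}
\item[(P1)] A metric that is locally given, in a trivialization, by $\log\max_j|g_j|$ for finitely many analytic functions without common zeros is semipositive. Indeed, it is piecewise linear and semipositive near each point, and both properties are local \cite[\S\S 2--3]{GM}. Continuous semipositive metrics are stable under maxima and convex combinations.

\item[(P2)] Continuous semipositive metrics $\phi_1,\dots,\phi_d$ define a positive measure $dd^c\phi_1\wedge\dots\wedge dd^c\phi_d$ of mass $D^d$, which is multilinear in the $\phi_i$ \cite[\S 1.6]{BGM}. Its restriction to an open set depends only on the restrictions of the metrics, see \cite[\S 6.9]{CLD} and \cite[\S 8.1]{BE}. For $\phi=D\log\max(1,|z|)$, the measure $(dd^c\phi)^d$ is supported at $x_g$.

\item[(P3)] The energy
$$\En(\phi,\psi)=\frac1{d+1}\sum_{j=0}^d\int(\phi-\psi)\,(dd^c\phi)^j\wedge(dd^c\psi)^{d-j}$$
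satisfies $\En(\phi_1,\phi_3)=\En(\phi_1,\phi_2)+\En(\phi_2,\phi_3)$, see \cite[\S 1.6]{BGM}.
\end{enumerate}

\subsection{Increasing chains on a polydisk}

\begin{prop}\label{prop:chain}
Given $d\ge1$, $0<\delta\le r<1$ and $\epsilon>0$, there is a number $N_0$ with the following property. Let
$$\log\delta\le u_0\le u_1\le\dots\le u_N\le0$$
be functions on $\D^d$ with $\exp(u_i)\in\cN(\D^d)$. Suppose that for $1\le i\le N$ there is a point $y_i\in\Db^d(r)$ with $u_i(y_i)\ge u_{i-1}(y_i)+\epsilon$. Then $N\le N_0$.
\end{prop}

\begin{proof}
After a base change, $k$ is large and the $y_i$ are $k$-points. Set $\eta_i=\eta_{y_i,\delta}\in\Db^d(r)$.

We first show that $u_j(y_i)=u_j(\eta_i)$ for all $i$ and $j$. With the notation \eqref{eq:iota}, the function $u_j\circ\iota_{y_i}$ on $\D_L$ is locally a finite maximum of functions $\log|g|$. In particular it is subharmonic \cite[Chapter 8]{BR}. So the function $t\mapsto u_j(\eta_{y_i,\exp t})$ on $(-\infty,0)$ is convex and nondecreasing, and it is piecewise affine with integer slopes. If its slope were nonzero at some $t<\log\delta$, it would grow by at least $|t|>|\log\delta|$ between $t$ and $0$. This is impossible. The function is thus constant on $(-\infty,\log\delta]$, and the claim follows by continuity. Hence
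\begin{equation}\label{eq:gap}
u_i(\eta_i)\ge u_{i-1}(\eta_i)+\epsilon.
\end{equation}

Next we extend the $u_i$ to projective space. Choose an integer $D$ with $\log\delta+D\log(1/r)>0$, and set
$$w=\log\delta+D\log\max(1,|z|/r).$$
The open sets $\D^d$ and $\{w>0\}$ cover $\A^{d,\an}$. Define $\phi_i$ to be $\max(u_i,w)$ on the first and $w$ on the second. By (P1), $\phi_i$ is a semipositive metric on $\cO(D)$. It equals $u_i$ on $\Db^d(r)$, and
$$w\le\phi_0\le\dots\le\phi_N\le w+|\log\delta|.$$

Let $\gamma_i=D\log\max(\delta,|z-y_i|)-c$. We can choose constants $c$ and $B$, depending only on $D$, $r$ and $\delta$, such that $\phi_i-B\le\gamma_i\le\phi_i$. By (P2) and an affine change of coordinates, $(dd^c\gamma_i)^d$ has mass $D^d$ at $\eta_i$. Fix $\theta\in(0,1)$ with $\theta B\le\epsilon/2$, and put
$$\psi_i=(1-\theta)\phi_i+\theta\gamma_i,\qquad\psi_i'=\max(\psi_i,\phi_{i-1}).$$
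Then $\phi_{i-1}\le\psi'_i\le\phi_i$, and \eqref{eq:gap} gives $\psi_i(\eta_i)\ge\phi_{i-1}(\eta_i)+\epsilon/2$. In particular $\psi_i'=\psi_i$ near $\eta_i$. By locality and multilinearity, $(dd^c\psi_i')^d$ has mass at least $\theta^dD^d$ at $\eta_i$. Therefore
$$\En(\phi_i,\phi_{i-1})\ge\En(\psi_i',\phi_{i-1})\ge\frac1{d+1}\int(\psi_i'-\phi_{i-1})(dd^c\psi_i')^d\ge\frac{\epsilon\,\theta^dD^d}{2(d+1)}.$$
By (P3), the left-hand sides add up to $\En(\phi_N,\phi_0)\le D^d|\log\delta|$. So we may take $N_0=2(d+1)|\log\delta|/(\epsilon\theta^d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

We may assume that $k$ is large and that $\varphi_n\le1$. Put $\varphi=\lim_\omega\varphi_n$ and fix $x\in X$. It suffices to prove continuity at $x$ on each irreducible component $V\ni x$ of an affinoid neighbourhood of $x$. Give $V$ its reduced structure, and let $p:V\to\Db^d$ be as in \S\ref{sec:norm}. We may assume that $d\ge1$. Since $x\in\Int(V)$, the point $p(x)$ reduces to a closed point. After a translation, it lies in $\D^d(r)$ for some $r<1$. Then $V'=p^{-1}(\Db^d(r))$ is a neighbourhood of $x$ in $V$.

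Suppose that $\varphi|_V$ is not continuous at $x$. We claim that there are $0<a<b<1$ such that, for every $N$, one can find indices $n_1,\dots,n_N$ and points $x_1,\dots,x_N\in V'$ with
\begin{equation}\label{eq:ladder}
\varphi_{n_j}(x_j)>b\quad\text{for all }j,\qquad\varphi_{n_i}(x_j)<a\quad\text{for }i<j.
\end{equation}

If $\varphi$ is not upper semicontinuous at $x$, take $a<b$ such that $\varphi(x)<a$ and $x$ lies in the closure of $\{\varphi>b\}$. Suppose that we have chosen $n_i$ for $i<j$, with $\varphi_{n_i}(x)<a$. Choose $x_j\in V'$ with $\varphi(x_j)>b$, so close to $x$ that $\varphi_{n_i}(x_j)<a$ for $i<j$. Then choose $n_j$ with $\varphi_{n_j}(x)<a$ and $\varphi_{n_j}(x_j)>b$.

If $\varphi$ is not lower semicontinuous at $x$, take $a<b$ such that $\varphi(x)>b$ and $x$ lies in the closure of $\{\varphi<a\}$. Suppose that we have chosen $x_i$ for $i<j$, with $\varphi(x_i)<a$. Choose $n_j$ with $\varphi_{n_j}(x)>b$ and $\varphi_{n_j}(x_i)<a$ for $i<j$. Then choose $x_j\in V'$ with $\varphi(x_j)<a$ and $\varphi_{n_j}(x_j)>b$. Reversing the order of the first $N$ terms gives \eqref{eq:ladder}. This proves the claim.

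For $0\le i\le N$, set $\chi_i=\max(a,\varphi_{n_1},\dots,\varphi_{n_i})$ and
$$u_i(y)=\sum_{p(x')=y}m_{x'}\log\chi_i(x').$$
If $U$ is a small connected affinoid neighbourhood of $y$, then $p^{-1}(U)$ is a disjoint union of small neighbourhoods of the points of $p^{-1}(y)$. So $\chi_i=\max_j|g_j|$ on $p^{-1}(U)$ for finitely many $g_j\in\cO(p^{-1}(U))$. By Lemma \ref{lem:norm}, $\exp(u_i)=|\Nm(\sum t_jg_j)|$ on $U$. Hence $\exp(u_i)\in\cN(\Db^d)$.

We have $\mu\log a=u_0\le\dots\le u_N\le0$. By \eqref{eq:ladder}, $\chi_{i-1}(x_i)=a$ and $\chi_i(x_i)>b$. So $u_i-u_{i-1}\ge\log(b/a)$ at $p(x_i)$. For large $N$, this contradicts Proposition \ref{prop:chain} with $\delta=\min(r,a^\mu)$.\qed

\section{Montel's theorem}\label{sec:montel}

\subsection{Affinoid sources}

Convergence on an affinoid space, boundary included, can be tested at countably many points.

\begin{prop}\label{prop:test}
Let $V$ be a $k$-affinoid space and $(\varphi_n)$ a uniformly bounded sequence in $\cN(V)$. There is a countable set $\Sigma\subset V$ such that every subsequence of $(\varphi_n)$ that converges on $\Sigma$ converges on $V$.
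\end{prop}

\begin{proof}
Base change maps are surjective, so the statement for $V$ is equivalent to the statement for any $V_L$. We may thus assume that $k$ is large and that $V$ is a closed subspace of $\Db^N$.

For each $n$ there are finitely many Laurent domains $\{|P_i|\le1,|Q_j|\ge1\}$ in $V$, defined by polynomials, on each of which $\varphi_n$ is a finite maximum $\max|g_l|$, and such that the open sets $\{|P_i|<1,|Q_j|>1\}$ cover $V$. Each $g_l$ is a convergent series in the coordinates, the $P_i$ and the $Q_j^{-1}$. All these polynomials and series, together with the equations of $V$, involve only countably many elements of $k$. So $V$ and all the $\varphi_n$ are obtained by base change from data of the same kind over a nontrivially valued closed subfield that has a countable dense subset. We replace $k$ by this subfield.

Let $L$ be the completed algebraic closure of $k(\tau_1,\dots,\tau_N)$, the latter field being equipped with the Gauss norm. We claim that
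\begin{equation}\label{eq:onto}
\pi_{L/k}(\Int(V_L))=V.
\end{equation}
Let $x\in V$ and $t_i=T_i(x)\in\cH(x)$. Renumber the coordinates so that the residues $\tilde t_1,\dots,\tilde t_q$ form a transcendence basis of $\tilde k(\tilde t_1,\dots,\tilde t_N)$ over $\tilde k$. Then $k(t_1,\dots,t_q)$ carries the Gauss norm. So there is a common extension $M$ of $\cH(x)$ and $L$ in which $t_i=\tau_i$ for $i\le q$. All the $\tilde t_i\in\tilde M$ are algebraic over the algebraically closed field $\tilde L$. Hence there are $a_i\in L$ with $|a_i|\le1$ and $|t_i-a_i|<1$. The $M$-point $(t_1,\dots,t_N)$ defines a point of $V_L$ above $x$ at which $|T_i-a_i|<1$ for all $i$. This point is interior, which proves \eqref{eq:onto}.

The field $L$ has a countable dense subset, so $V_L$ has a countable basis of open sets. Let $\Sigma'$ be a countable dense subset of $\Int(V_L)$, and $\Sigma$ its image in $V$. Consider a subsequence that converges on $\Sigma$, and pull it back to $V_L$. Its limits along any two ultrafilters agree on $\Sigma'$. They are continuous on $\Int(V_L)$ by Theorem \ref{thm:cont}, so they agree on $\Int(V_L)$. By \eqref{eq:onto}, the subsequence converges on $V$.
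\end{proof}

When $\varphi_n=|g_n|$ with $g_n\in\cO(V)$, which is the case needed for Theorem \ref{thmA}, Proposition \ref{prop:ultra} can be used in place of Theorem \ref{thm:cont}.

\subsection{A theorem of Vitali type}

Let $f_n:X\to Y$ be analytic maps with affinoid target. Fix a closed immersion $Y\to\Db^s(R)$, and view $f_n$ as an $s$-tuple of functions.

\begin{defini}
The sequence $(f_n)$ \emph{converges strongly} on an open set $W\subset X$ if the real sequence
\begin{equation}\label{eq:strong}
|P(f_n(x_1),\dots,f_n(x_m))|
\end{equation}
converges for every extension $L/k$, all $m\ge1$ and $x_1,\dots,x_m\in W(L)$, and every polynomial $P$ over $L$ in $ms$ variables.
\end{defini}

\begin{theorem}\label{thm:vitali}
Let $W$ be an open subset of $X$ that contains $\partial X$ and meets every irreducible component of $X$. If $(f_n)$ converges strongly on $W$, then it converges strongly on $X$.
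\end{theorem}

\begin{proof}
Fix $L$, points $x_i\in X(L)$ and a polynomial $P$ as in \eqref{eq:strong}. By \S\ref{sec:conv}, the hypotheses are preserved by base change and by passing to the reduced space. So we may assume that $k=L$ is large and that $X$ is reduced. All $k$-points lie in $X'=\Int(X)$.

Take two ultrafilters $\omega$ and $\omega'$, with ultrapowers $K$ and $K'$. Proposition \ref{prop:ultra} provides $F\in\cO(X'_K)^s$ and $F'\in\cO(X'_{K'})^s$. Their values at $x\in X(k)$ are the classes of $(f_n(x))$ in $K^s$ and $K'^s$. For $w_1,\dots,w_l\in W(k)$ and a polynomial $Q$ over $k$, strong convergence on $W$ gives
$$|Q(F(w_1),\dots,F(w_l))|=|Q(F'(w_1),\dots,F'(w_l))|.$$
So the assignment $F(w)\mapsto F'(w)$, for $w\in W(k)$, extends to an isometric $k$-isomorphism between the closed subfields of $K$ and $K'$ generated by the coordinates of these tuples. Identify these subfields, and embed $K$ and $K'$ over them into a common extension $M$. Then $F-F'\in\cO(X'_M)^s$ vanishes on $W(k)$.

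Let $V$ be an affinoid domain in $W\cap X'$. On $V_M$, each coordinate of $F-F'$ can be written $\sum_j g_j\otimes e_j$, where $g_j\in\cO(V)$ and $(e_j)$ is an orthonormal family of $M$ over $k$. Each $g_j$ vanishes on $V(k)$, hence is zero. Thus $F-F'$ is zero on $(W\cap X')_M$.

Since $X=W\cup X'$, we can extend $F-F'$ by zero to $X_M$. Its zero locus is Zariski closed and contains the open set $W_M$, which meets all irreducible components of $X_M$. So this locus is all of $X_M$, and $F(x_i)=F'(x_i)$ for every $i$. The sequence \eqref{eq:strong} therefore has the same limit along $\omega$ and $\omega'$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Suppose that $X$ has fewer than $\s$ irreducible components, and that $\partial X$ is covered by fewer than $\s$ compact sets. Choose a point in each irreducible component. Every compact subset of $X$ has a neighbourhood that is a finite union of affinoid domains. So there is an open set $W$ as in Theorem \ref{thm:vitali} that is covered by a family $(V_\alpha)$ of fewer than $\s$ affinoid domains.

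Take indices $\alpha_1,\dots,\alpha_m$ and an integer $\nu$. Let $P_a$ be the general polynomial of degree at most $\nu$ in $ms$ variables, whose vector of coefficients $a$ ranges over a polydisk $\Db^q$. The analytic functions
$$g_n(x_1,\dots,x_m,a)=P_a(f_n(x_1),\dots,f_n(x_m))$$
are uniformly bounded on the affinoid space $V_{\alpha_1}\times\dots\times V_{\alpha_m}\times\Db^q$. Proposition \ref{prop:test} attaches a countable set of points to the sequence $(|g_n|)$.

As the indices and $\nu$ vary, we obtain fewer than $\s$ points in total, each carrying a bounded real sequence. By \S\ref{sec:split}, we may pass to a subsequence along which all these sequences converge. Then each $(|g_n|)$ converges everywhere. After rescaling, any polynomial over an extension of $k$ has coefficients of absolute value at most $1$. So $(f_n)$ converges strongly on $W$, and hence on $X$ by Theorem \ref{thm:vitali}.

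Now let $L/k$ be any extension and $x\in X_L$. The point $x$ defines an $\cH(x)$-point of $X$, so $|P(f_n(x))|$ converges for every polynomial $P$ over $L$ in $s$ variables. The functions $|P|$ define the topology of the compact space $Y_L$. Thus $f_n(x)$ converges in $Y_L$. The limit map is continuous on $\Int(X_L)$ by Proposition \ref{prop:ultra}, applied to the sequences $(P\circ f_n)$.

The last sentence of the theorem follows from the next proposition.\qed

\subsection{Sharpness}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}\renewcommand{\labelenumi}{\roman{enumi})}
\item Over any field, there is a boundaryless space $X$ with $\s$ irreducible components, and a sequence of analytic maps $X\to\Db$ with no pointwise convergent subsequence.
\item Over $\C((t))$, such a sequence exists on a good irreducible space whose boundary is covered by $\s$ compact sets.
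\item Let $k$ be nontrivially valued, $X$ strictly affinoid and $x\in\partial X$. There is a sequence of analytic maps $X\to\Db$ no subsequence of which converges to a map that is continuous at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cS$ be a splitting set of cardinality $\s$.

i) Take the disjoint union of one $k$-point for each $\varepsilon\in\cS$, and set $f_n(\varepsilon)=\varepsilon_n$.

ii) Normalize the absolute value by $|t|=e^{-1}$. Let $I\subset[1,2]$ be the set of numbers
$$a=1+\sum_{n\ge0}2\varepsilon_n4^{-n-1},\qquad\varepsilon\in\cS.$$
The distance from $4^na$ to $\Z$ is at most $1/6$ if $\varepsilon_n=0$, and at least $1/3$ if $\varepsilon_n=1$. Viewing $I$ as a subset of $\C$, we get pairwise disjoint open disks $B_a=\{|z-a|<1\}$ in $\A^{1,\an}$. Set
$$V_a=\Db^2(e^a,e^{-a^2}),\qquad U=\D^2(1,e^{-4})\subset V_a.$$
Let $X$ be obtained by gluing each $V_a\times B_a$ to $U\times\A^{1,\an}$ along the common open subset $U\times B_a$. The natural map $X\to\A^{3,\an}$ is continuous and injective, so $X$ is Hausdorff. It is good, connected and regular, hence irreducible. Its boundary is contained in the union of the $\sigma$-compact spaces $V_a\times B_a$.

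For $q=4^n$, consider
$$f_n=\sum_{l=q}^{2q}t^{l^2}\,T_1^{2ql}\,T_2^{q^2}.$$
Let $\xi_a$ be the point of $V_a\times\{a\}$ given by the supremum norm of $V_a$. Then
$$\log|f_n(\xi_a)|=\max_{q\le l\le2q}\big(-(qa-l)^2\big)=-\operatorname{dist}(4^na,\Z)^2.$$
In particular, $f_n$ maps $X$ to $\Db$. If a subsequence converged at all the points $\xi_a$, then all members of $\cS$ would converge along it, a contradiction.

iii) For the closed disk this is in \cite{FKT}. In general, by \cite[Proposition 2.5.2]{Ber90} there is an analytic map $g:X\to\Db$ such that the residue of $g(x)$ is transcendental over $\tilde k$. Rigid points are dense in $X$, and $X$ is a Fr\'echet--Urysohn space \cite{Poi}. So there is a sequence of rigid points $x_m\to x$. Let $P_m$ be the minimal polynomial of $g(x_m)$ over $k$. It is monic, with coefficients of absolute value at most $1$. The maps $f_n=(P_1\cdots P_n)\circ g$ satisfy $|f_n(x)|=1$, and $f_n(x_m)=0$ for $n\ge m$.
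\end{proof}

\section{Weakly analytic maps}\label{sec:weak}

From now on, $k$ is algebraically closed and nontrivially valued. Following \cite[\S 6.1]{RV}, a map $f:X\to Y$ between good spaces is \emph{weakly analytic} if each point of $X$ has an affinoid neighbourhood $U$ on which $f=\pi_{K/k}\circ F\circ\sigma_{K/k}$, for some extension $K/k$ and some analytic map $F:U_K\to Y_K$. The next lemma relates this notion to the class $\cN$.

\begin{lemma}\label{lem:weak}
\leavevmode
\begin{enumerate}\renewcommand{\labelenumi}{\roman{enumi})}
\item Let $U$ be $k$-affinoid, $G\in\cO(U_K)$, and $L$ a large extension of $k$. The pull-back of $|G|\circ\sigma_{K/k}$ to $U_L$ equals $\max_j|g_j|$, for a sequence $g_j\in\cO(U_L)$ that tends to $0$.
\item If $\varphi\in\cN(X)$ and $\varphi\le R$, then $x\mapsto\eta_{0,\varphi(x)}$ is a weakly analytic map $X\to\Db(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
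i) The function $G$ involves countably many elements of $K$. Their closed $L$-span in $L\hot_kK$ has an orthonormal basis $(e_j)$. So we can write $G=\sum g_j\otimes e_j$ in $\cO(U_L)\hot_L(L\hot_kK)$, with $g_j\to0$. Let $x'\in U_L$ lie above $x\in U$. By \eqref{eq:sigma} and \S\ref{sec:tensor}, $|G(\sigma_{K/k}(x))|$ is the norm of the image of $G$ in
$$\cH(x')\hot_kK=\cH(x')\hot_L(L\hot_kK).$$
This norm is $\max_j|g_j(x')|$.

ii) Suppose that $\varphi=\max_{j\le m}c_j|g_j|$ on $U$. Let $K$ be the completion of $k(\tau_1,\dots,\tau_m)$ for the Gauss norm with $|\tau_j|=c_j$, and set $F=\sum\tau_jg_j$. For all $a\in k$ we have $|(F-a)(\sigma_{K/k}(x))|=\max(|a|,\varphi(x))$. Hence $\pi_{K/k}\circ F\circ\sigma_{K/k}(x)=\eta_{0,\varphi(x)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Fix a closed immersion $Y\to\Db^s(R)$ and a large extension $L/k$. Cover $X$ by countably many strictly affinoid domains, and let $V$ be one of them. Fix $\nu$, and let $P_a$, with $a\in\Db^q$, be the general polynomial of degree at most $\nu$ in $s$ variables. Put $Z=V\times\Db^q$.

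Let $F:U_K\to Y_K$ be a local lift of $f_n|_V$. Then $G=P_a(F)$ is an analytic function on $(U\times\Db^q)_K$. For $x\in U$ and $a\in\Db^q(k)$, the continuous function $|G|\circ\sigma_{K/k}$ takes the value $|P_a(f_n(x))|$ at $(x,a)$. This value does not depend on the lift. The $k$-points are dense in $Z$, so these functions glue to a continuous function $\varphi_n$ on $Z$, bounded independently of $n$.

By Lemma \ref{lem:weak}, the pull-back of $\max(\varphi_n,1/n)$ belongs to $\cN(Z_L)$. By Proposition \ref{prop:test} and a diagonal argument, there is a subsequence along which $\varphi_n$ converges on $Z$, simultaneously for all $V$ and $\nu$. Along it, $|P(f_n(x))|$ converges for every $x\in X$ and every polynomial $P$ over $k$. So $f_n$ converges pointwise to some map $f:X\to Y$.

Finally, apply Theorem \ref{thm:cont} to the pull-backs of $\max(|P\circ f_n|,1/n)$ to $\Int(X)_L$. It shows that $|P\circ f|$ is continuous on $\Int(X)$ for every $P$. Hence so is $f$.\qed

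\begin{remark}
Here $\sigma$-compactness cannot be weakened to the hypotheses of Theorem \ref{thmA}. Suppose that $\tilde k=\C$, and index pairwise disjoint open disks $B_\varepsilon\subset\A^{1,\an}$ by a splitting set $\cS$. Let $X$ be the connected open subset of $\A^{2,\an}$ given by
$$X=\big(\D(1/2)\times\A^{1,\an}\big)\cup\bigcup_{\varepsilon\in\cS}\big(\D\times B_\varepsilon\big).$$
Define $\varphi_n\in\cN(X)$ to be $1/2$ on the first piece and $\max(1/2,\varepsilon_n|T_1|)$ on $\D\times B_\varepsilon$. The weakly analytic maps $x\mapsto\eta_{0,\varphi_n(x)}$ have no pointwise convergent subsequence.
\end{remark}

\subsection{Proof of Theorem \ref{thmD}}

Fix $R>1$ in $|k^\times|$. After rescaling, it suffices to construct maps from $X=\D^2(R^2,R^3)$ to $\Db(R^6)$. Let $(u,v)$ be the coordinates on $X$, and let
$$P=v^2+a_1uv+a_3v-u^3-a_2u^2-a_4u-a_6,\qquad|a_i|\le1,$$
be a Weierstrass equation with smooth reduction. For $1/R<\lambda\le1$, set
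$$\varphi_\lambda=\max\big(1,\ \lambda|u|^{1/2},\ |P|\big),\qquad f_\lambda(x)=\eta_{0,\varphi_\lambda(x)}.$$
Clearly $f_\lambda\to f_1$ pointwise as $\lambda\to1$. The theorem follows from the three claims below.

\medskip
\noindent\emph{For $\lambda<1$, the map $f_\lambda$ is weakly analytic.} On the open set where $\lambda|u|^{1/2}<\max(1,|P|)$, we have $\varphi_\lambda=\max(1,|P|)$. Since $\lambda<1$, all other points lie in the open set $\{|u|>1,\ |P|<|u|^3\}$. There $|v^2+a_1uv+a_3v|=|u|^3$, which forces $|v|^2=|u|^3$. So $\varphi_\lambda=\max(1,\lambda|v/u|,|P|)$ on this set. Thus $\varphi_\lambda\in\cN(X)$, and Lemma \ref{lem:weak} applies.

\medskip
For the other two claims, we work over a large extension $L$ on the elliptic curve $C$ defined by $P$. Let $\tilde C$ be its reduction, $O$ the point at infinity of $\tilde C$, and $\xi\in C^{\an}$ the point reducing to the generic point. The residue class of $O$ is the open disk $\{|u|>1\}$, with coordinate $z=u/v$. For $t>0$, let $\xi_t$ be the point $\eta_{0,\exp(-t)}$ of this disk. Then $\xi_t\to\xi$ as $t\to0$, and
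$$\log\varphi_\lambda(\xi_t)=\max(0,t+\log\lambda)\qquad\text{for }0<t<\log R.$$
On $C_0=C^{\an}\cap\{|u|\le1\}$ we have $\varphi_\lambda=1$.

Recall that if $g$ is analytic near $\xi$ and $|g(\xi)|=1$, then its residue $\tilde g$ is a rational function on $\tilde C$. The slope of $\log|g|$ at $\xi$ in the direction of a closed point $Q\in\tilde C$ is $-\operatorname{ord}_Q\tilde g$, see \cite[\S 5]{BPR}. As $\tilde C$ has genus one, a nonconstant rational function that is regular outside $O$ has a pole of order at least $2$ there.

\medskip
\noindent\emph{The map $f_1$ is not weakly analytic.} Suppose that it is. By Lemma \ref{lem:weak} and the bound $\varphi_1\ge1$, the function $\varphi_1$ is a finite maximum $\max|g_j|$ near $\xi$. One of the functions, say $g$, satisfies $|g(\xi_t)|=e^t$ for a sequence of values $t\to0$. So $|g(\xi)|=1$, and $\tilde g$ has a simple pole at $O$. In all other directions $|g|\le\varphi_1=1$, so $\tilde g$ has no other pole. This is impossible.

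\medskip
\noindent\emph{No $f_\lambda$ has a global lift.} Suppose that $f_\lambda$ has one. Choose $t_1$ with $-\log\lambda<t_1<\log R$, and consider the connected affinoid curve $C_1=C^{\an}\cap\{|u|\le e^{2t_1}\}\subset X_L$. By Lemma \ref{lem:weak}, $\varphi_\lambda$ is a finite maximum $\max|g_j|$ on $C_1$, with $g_j\in\cO(C_1)$. So for one of these functions, say $g$, the map $t\mapsto\log|g(\xi_t)|$ has slope $1$ on some subinterval of $(0,t_1)$.

Let $c$ be the value of $g$ at an $L$-point of $C_0$, and put $h=g-c$. This function is nonzero and has a zero in $C_0$. After normalization, its residue is a nonconstant regular function on $\tilde C\setminus\{O\}$. So $t\mapsto\log|h(\xi_t)|$ has initial slope at least $2$. It is convex, since $h$ is analytic on the annulus $\{e^{-t_1}<|z|<1\}$. Hence all its slopes are at least $2$, and $|h(\xi_t)|=|c|$ for at most one $t$. For all other $t$ we have $|g(\xi_t)|=\max(|c|,|h(\xi_t)|)$. So every slope of $\log|g(\xi_t)|$ is either $0$ or at least $2$, a contradiction.\qed

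\section{An application to dynamics}\label{sec:dyn}

Let $f$ be an endomorphism of $\PP^{N,\an}$ of degree at least $2$, and $F$ a homogeneous lift of $f$. The Green function of Kawaguchi and Silverman \cite{KS} is
$$G_f=\lim_{n\to\infty}(\deg f)^{-n}\log|F^n|.$$
The difference $G_f(z)-\log|z|$ is the pull-back of a continuous function on $\PP^{N,\an}$, see \cite[\S 7.3]{RV}. Let $c_0$ be a bound for its absolute value.

A function is \emph{strongly pluriharmonic} \cite{CL} if it is locally a uniform limit of functions $b\log|h|$, with $b\in\R$ and $h$ invertible. The harmonic Fatou set $\Omega=F_{\mathrm{harm}}(f)$ is the largest open subset of $\PP^{N,\an}$ above which $G_f$ has this property.

The proof in \cite{RV} lifts a map with values in $\Omega$ to $\A^{N+1,\an}\setminus\{0\}$, using that line bundles on affinoid domains of the line are trivial. This fails for general sources. We lift to a space of matrices of rank one instead. For a matrix $H$, we write $|H|$ for the largest absolute value of an entry.

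\begin{lemma}\label{lem:lift}
Let $k$ be large and $V$ an integral affinoid space. There are an integer $M$ and a constant $c\ge1$ with the following property. For every analytic map $g:V\to\Omega$, there is an $M\times(N+1)$ matrix $H$ of analytic functions on $V$ such that $c^{-1}\le|H(x)|\le c$ for all $x\in V$, and each nonzero row of $H(x)$ is a system of homogeneous coordinates of $g(x)$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{sec:norm}. The map $g$ is given by an invertible $\cA$-module with $N+1$ generators. Invertible modules over semilocal rings are free. So there is an affine open cover $(O_\alpha)$ of $\mathrm{Spec}\,\T_d$ such that this module is free over each $p^{-1}(O_\alpha)$. We obtain lifts $s^\alpha=(s^\alpha_0,\dots,s^\alpha_N)$ of $g$ on $p^{-1}(O_\alpha)$, and units $c_{\alpha\beta}$ with $s^\alpha=c_{\alpha\beta}s^\beta$. Put $\ell_\alpha=\sum_it_is_i^\alpha$.

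The ring $\T_d$ is factorial, so $\Nm(c_{\alpha\beta})=b_\alpha/b_\beta$ for some units $b_\alpha$ on $O_\alpha$. The polynomials $\Nm(\ell_\alpha)/b_\alpha$ then glue to a form $\Psi\in\T_d[t]$ of degree $\mu$. By Lemma \ref{lem:norm}, $\Psi=Q_\alpha\ell_\alpha$, where $Q_\alpha=\sum_Jq^\alpha_Jt^J$ is a form of degree $\mu-1$ whose coefficients are regular on $p^{-1}(O_\alpha)$. The matrix
$$H=(q_J^\alpha s_i^\alpha)_{J,i}$$
does not depend on $\alpha$, so its entries lie in $\cA$. Its size depends only on $\mu$ and $N$, and its rows are multiples of $s^\alpha$. By Gauss's lemma, $|H(x)|=|\Psi(p(x))|$.

It remains to bound $|\Psi|$. For $y\in\Db^d$ lying in $O_\alpha$, set
$$h(y)=\sum_{p(x)=y}m_x\,G_f(s^\alpha(x))-\log|b_\alpha(y)|.$$
By Lemma \ref{lem:norm}, this does not depend on $\alpha$, and $\big|h-\log|\Psi|\big|\le\mu c_0$.

We claim that $h$ is constant. Let $U\subset O_\alpha$ be a small connected affinoid neighbourhood of $y$. Then $p^{-1}(U)$ is a finite disjoint union of affinoid domains, on each of which $G_f\circ s^\alpha$ is a uniform limit of functions $b_n\log|h_n|$ with $h_n$ invertible. Extend $h_n$ by $1$ to the other pieces and take norms. By Lemma \ref{lem:norm}, $h$ is a uniform limit on $U$ of real linear combinations of logarithms of absolute values of units.

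It follows that $h$ is continuous, and that $h\circ\iota_y$ is harmonic on $\D_L$ for every $k$-point $y$, where $\iota_y$ is the map \eqref{eq:iota}. Harmonic functions on an open disk are constant \cite[Proposition 7.12]{BR}. So $h(y)=h(\eta_{y,\rho})$ for $\rho<1$, and $h(y)=h(x_g)$ by continuity. The $k$-points are dense, so the claim follows.

Multiplying all the $b_\alpha$ by the same constant, we may assume that $h=0$. The lemma then holds with $c=\exp(\mu c_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
The Green function and strong pluriharmonicity are preserved by base change, so we may assume that $k$ is large.

Let $V$ be an irreducible component, with its reduced structure, of an affinoid domain of $X$. Let $H_n$ be the matrix attached to $g_n|_V$ by Lemma \ref{lem:lift}. It maps $V$ into the closed subset $Z\subset\Db^{M(N+1)}(c)$ consisting of the matrices of rank one with $|H|\ge c^{-1}$. The map $Z\to\PP^{N,\an}$ that sends a matrix to the line spanned by its rows is continuous, and its composition with $H_n$ is $g_n|_V$. Apply Theorem \ref{thmA} to the maps $H_n$. We find that every subsequence of $(g_n)$ has a further subsequence that converges pointwise on $V$, to a map that is continuous on $\Int(V)$.

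Countably many such spaces $V$ cover $X$. A diagonal argument thus gives a subsequence converging everywhere to a map $g:X\to\PP^{N,\an}$. If $x\in\Int(X)$, apply the previous paragraph to this subsequence and to the finitely many irreducible components of an affinoid neighbourhood of $x$. The restriction of $g$ to each component through $x$ is continuous at $x$. Hence $g$ is continuous at $x$.
\end{proof}

\end{document}
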